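\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\strong}{\mathrm{strong}}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Sharp universality for trace-constrained elliptic ensembles]{Sharp universality for trace-constrained elliptic ensembles at every degree of non-Hermiticity}
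\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex elliptic Ginibre ensemble under a constraint on $\Tr JJ^*$. Every log-concave constraint is allowed, with arbitrary dependence on the matrix size $N$. This includes the fixed trace and trace-squared ensembles of Akemann, Cikovic and Venker. We determine the exact rates in their bulk universality theorems: $N^{-2}$ instead of $N^{-1/2}$ at strong non-Hermiticity, and $N^{-1}$ instead of $N^{-1/2}\log N$ at weak non-Hermiticity. We extend universality to the edge and to all intermediate regimes, with an error bound that is attained for every sequence of non-Hermiticity parameters. Finally, we show that the constrained and the Gaussian spectrum are close in total variation in windows of any size below the macroscopic one.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The elliptic Ginibre ensemble is the probability measure on $\C^{N\times N}$ given by
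\[
P_{N,\tau}(dJ)\propto\exp\Big[-a\Tr JJ^*+\frac b2\Tr(J^2+J^{*2})\Big]dJ,\qquad a=\frac N{1-\tau^2},\quad b=\tau a .
\]
Multiplication of $J$ by $i$ changes the sign of $\tau$, so we take $\tau\in[0,1)$ and write $\omega:=1-\tau$. The eigenvalues fill the ellipse
\[
E:=\Big\{x+iy:\ \frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}\le1\Big\}.
\]
For fixed $\tau$ (strong non-Hermiticity), their bulk statistics are governed by the Ginibre kernel. For $\omega$ of order $1/N$ (weak non-Hermiticity), they are governed by the kernel of Fyodorov, Khoruzhenko and Sommers \cite{FKS}. These kernels are
\begin{align*}
K_\strong(\zeta,\zeta')&=\frac1\pi\exp\Big[-\frac{|\zeta|^2+|\zeta'|^2}2+\zeta\bar\zeta'\Big],\\
K_\weak(\zeta,\zeta')&=\frac{\sqrt2}{\sqrt\pi\,\alpha}\exp\Big[-\frac{(\Im\zeta)^2+(\Im\zeta')^2}{\alpha^2}\Big]\frac1{2\pi}\int_{-\pi}^\pi e^{-\alpha^2u^2/2+iu(\zeta-\bar\zeta')}du .
\end{align*}

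Akemann, Cikovic and Venker \cite{ACV} proved that both limits persist in two non-determinantal models. In the fixed trace ensemble, $S:=\Tr JJ^*$ is conditioned to equal $NK_p$. In the trace-squared ensemble, $P_{N,\tau}$ is reweighted by $\exp[-\gamma(S-NK_p)^2]$. For fixed $\gamma$ and $K_p$ they obtained errors $\O(N^{-1/2})$ in the strong limit and $\O(N^{-1/2}\log N)$ in the weak limit. They pointed out that the first of these is probably not optimal, since the Gaussian ensembles converge exponentially fast.

Universality at weak non-Hermiticity has since been studied for other models. Osman \cite{Osman} proved it in the bulk for pairs of Wigner matrices with smooth entries, and almost Hermitian Coulomb gases are treated in \cite{AB,Ameur}. The Gaussian ensemble is well understood at the edge \cite{Bender,LR,ADM}. Hermitian fixed and bounded trace ensembles are the subject of \cite{GG,LZ}. For the non-Hermitian constrained ensembles, however, we know of no improvement on \cite{ACV}. The exact rates, the edge, and the regimes $1/N\ll\omega\ll1$ and $\omega\ll1/N$ appear to have remained open. We settle these questions for a larger class of constraints.

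Under $P_{N,\tau}$, the variable $S$ has mean $N$ and variance $1+\tau^2$. Let $g$ be its density. Let $P^{[r]}$ be the conditional law of $J$ given $S=r$, that is, the uniform measure on the sphere $\{S=r\}$ reweighted by $\exp[\frac b2\Tr(J^2+J^{*2})]$. For a measure $\mu$ on $(0,\infty)$ with $\int g\,d\mu=1$, put
\[
P_\mu:=\int P^{[r]}\,g(r)\,\mu(dr).
\]
If $\mu$ has a density $w$, then $P_\mu=w(S)P_{N,\tau}$. A point mass gives a fixed trace ensemble.

\begin{defi*}
The measure $\mu$ is \emph{$A$-admissible} if $\E_\mu S=N$ and $\int e^{-A|r-N|}\mu(dr)\le A$.
\end{defi*}

The first condition is a normalization. The second is automatic in the cases of main interest. Indeed, Lemma \ref{lem:norm} shows that every ensemble
\begin{equation}\label{general}
P(dJ)\propto w(\Tr JJ^*)\exp\Big[\frac{b_0}2\Tr(J^2+J^{*2})\Big]dJ,\qquad b_0\in\R,
\end{equation}
with $w$ log-concave or a point mass, is a scalar multiple of an admissible ensemble, with an absolute constant $A$. Here $w$ and $b_0$ may depend on $N$ in any way. Thus we cover the ensembles of \cite{ACV} for all sequences $\gamma_N$, $K_{p,N}$, $\tau_N$, as well as bounded trace ensembles. The parameter $\tau$ below is always the one obtained after this normalization.

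We write $\rho^k_\mu$ and $\rho^k_{N,\tau}$ for the $k$-point correlation functions of the eigenvalues under $P_\mu$ and $P_{N,\tau}$. The strength of the constraint is measured by
\[
\theta:=1-\frac{\Var_\mu S}{1+\tau^2},
\]
which is $0$ for the Gaussian ensemble and $1$ for the fixed trace ensemble. Throughout, $k\ge1$, $A,R>0$ and $\delta\in(0,1)$ are fixed, $\mu$ is $A$-admissible, and $N\geq N_0$. The threshold $N_0$ and all constants depend only on $k,A,R,\delta$. In particular, they do not depend on $\tau$ or $\mu$.

\begin{thrm}[Strong and intermediate non-Hermiticity]\label{thm:strong}
Let $z_1,\dots,z_k\in(1-\delta)E$ and set $\Phi(t):=t^k\det\big(K_\strong(\sqrt{ta}\,z_j,\sqrt{ta}\,z_l)\big)_{j,l\le k}$. Then
\begin{align*}
\frac{\rho_\mu^k(z_1,\dots,z_k)}{a^k}=\Phi(1)&-\frac\theta{N^2}\Big[\frac{(1-\tau^2)(1+3\tau^2)}{(1+\tau^2)^2}\,\Phi'(1)+\frac{(1-\tau^2)^2}{2(1+\tau^2)}\,\Phi''(1)\Big]\\
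&+\O\big(\omega N^{-3}+e^{-cN\omega}\big),
\end{align*}
and $\Phi'(1)$, $\Phi''(1)$ are bounded.
\end{thrm}

\begin{thrm}[Weak non-Hermiticity]\label{thm:weak}
Let $N\omega\le R$, $|X|\le(1-\delta)(1+\tau)$, and
\[
\nu=\nu(X):=\frac{2}{\pi(1+\tau)}\sqrt{1-\frac{X^2}{(1+\tau)^2}},\qquad \alpha:=\frac{N\nu}{\sqrt a}.
\]
\begin{enumerate}
\item For $|\zeta_1|,\dots,|\zeta_k|\le R$,
\[
\frac1{(N\nu)^{2k}}\rho_\mu^k\Big(X+\frac{\zeta_1}{N\nu},\dots,X+\frac{\zeta_k}{N\nu}\Big)=\det\big(K_\weak(\zeta_j,\zeta_l)\big)_{j,l\le k}+\O\Big(\frac1{\alpha^kN}\Big).
\]
\item The error is attained. For $X=0$,
\[
\frac{\rho^1_\mu(0)}{(N\nu)^2}=K_\weak(0,0)-\frac{(-1)^Ne^{-\pi^2\alpha^2/2}}{2\sqrt{2\pi}\,\alpha N}+\O\Big(\frac1{\alpha N^2}\Big).
\]
\end{enumerate}
\end{thrm}

\begin{remark}\label{rem:ACV}\noindent
\begin{enumerate}
\item With the scalings and constants of \cite{ACV} unchanged, the errors in their Theorems 1(b) and 3(b) become $\O(N^{-2})$ and $\O(N^{-1})$. For a hard constraint, or for $\gamma>0$, the convergence at strong non-Hermiticity is no faster than $N^{-2}$. The exponential rate of the Gaussian case is therefore lost. See the end of Section \ref{sec:proofs}.
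\item The two theorems cover the bulk for all $\tau$. Theorem \ref{thm:strong} gives Ginibre statistics as soon as $N\omega\to\infty$. Theorem \ref{thm:weak} allows $\alpha\to0$ at any speed; note that $K_\weak$ is then of size $1/\alpha$.
\item The $N^{-2}$ term is an instance of the correction between microcanonical and canonical averages found by Lebowitz, Percus and Verlet \cite{LPV}.
\end{enumerate}
\end{remark}

The next result holds at every point of the closed ellipse. For $Z=X+iY\in E$, set
\begin{gather*}
\ell:=\max\{(\omega/N)^{1/2},N^{-2/3}\},\qquad \Delta:=\Big|1-\frac{X^2}{(1+\tau)^2}\Big|+N^{-2/3},\\
d:=\min\{a,\ N\sqrt{a\Delta}\},\qquad \eps:=\min\{\sqrt a,\ \omega^{-2}\}.
\end{gather*}
Here $\ell$ is the microscopic length at the tips of $E$, and $d$ is the scale of the eigenvalue density near $Z$.

\begin{thrm}[Bulk and edge, all regimes]\label{thm:all}\noindent
\begin{enumerate}
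\item For all $Z\in E$ and all $z_1,\dots,z_k$ with $|z_j-Z|\le R\ell$,
\[
\big|\rho_\mu^k(z_1,\dots,z_k)-\rho^k_{N,\tau}(z_1,\dots,z_k)\big|\le C\eps\, d^{\,k-1}.
\]
\item For every sequence $\tau_N\in[0,1)$ and all $A$-admissible $\mu_N$ with $\liminf|\theta|>0$,
\[
\liminf_{N\to\infty}\ \frac1\eps\sup_{x\in\R,\ |x-1-\tau|\le\ell}\big|\rho^1_\mu(x)-\rho^1_{N,\tau}(x)\big|>0 .
\]
\end{enumerate}
\end{thrm}

\begin{remark}
The relative error $\eps/d$ is always $\O(N^{-2/3})$. At the tips it is of order $\min\{N^{-2/3},(N\omega)^{-1}\}$. Hence the edge limits of the Gaussian ensemble hold for $P_\mu$. This applies to the error function kernel for fixed $\tau$ \cite{LR,ADM}, and to Bender's interpolating Airy kernel for $\omega\asymp N^{-1/3}$ \cite{Bender}.
\end{remark}

Our last theorem concerns arbitrary observables in windows that may contain a growing number of eigenvalues. It is a spectral counterpart of the classical fact that few coordinates of a point on a sphere are close to Gaussian in total variation \cite{DF}.

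\begin{thrm}[Total variation]\label{thm:TV}
Let $\mu_N$ be $A$-admissible and let $D_N\subset\C$ be Borel sets. Assume one of the following.
\begin{enumerate}
\item The sequence $\tau_N\in[0,1)$ is arbitrary, and $D_N\subset\{\Re z\in I_N\}$ for intervals $I_N$ with $|I_N\cap[-1-\tau_N,1+\tau_N]|\to0$.
\item $\limsup\tau_N<1$, and the area of $D_N\cap E$ tends to $0$.
\end{enumerate}
Then the total variation distance between the laws of the eigenvalue configuration in $D_N$ under $P_{\mu_N}$ and under $P_{N,\tau_N}$ tends to $0$.
\end{thrm}

\begin{remark}\label{rem:TV}\noindent
\begin{enumerate}
\item Every limit in distribution for a statistic of such a window passes from $P_{N,\tau}$ to $P_\mu$. Examples are the Gumbel law for the spectral radius at $\tau=0$ \cite{Rider}, and the transition from Tracy--Widom to Gumbel for the rightmost eigenvalue \cite{Bender}.
\item The windows cannot be macroscopic. For the fixed trace ensemble with $\tau=0$, the conclusion fails for every fixed disc inside $E$, however small. See the end of Section \ref{sec:TV}.
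\item We do not know whether, for $\tau_N\to1$, the theorem extends to all Borel sets containing $o(N)$ eigenvalues on average. Real and quaternion matrices are not treated here.
\end{enumerate}
\end{remark}

We close with the method and the plan of the paper. As in \cite{GG,ACV}, we write $\rho_\mu^k$ as a Fourier integral of Gaussian correlation functions with a complex parameter. Unlike \cite{ACV}, we need no asymptotics at complex parameters. Section \ref{sec:transfer} shows that a crude exponential bound transfers estimates from real parameters to $P_\mu$, losing only a constant factor. Section \ref{sec:gauss} proves the real estimates by viewing the elliptic kernel as a windowed Fourier transform of the GUE kernel. This viewpoint is familiar from Weyl--Heisenberg ensembles \cite{AGR}. Derivatives in the parameter then become commutators of finite rank, in the spirit of the Christoffel--Darboux identity of \cite{LR}. Theorems \ref{thm:strong}, \ref{thm:weak} and \ref{thm:all} are proved in Section \ref{sec:proofs}. Theorem \ref{thm:TV} is proved in Section \ref{sec:TV}, by an asymptotic form of Basu's argument \cite{Basu} that an ancillary statistic is independent of a complete sufficient one.

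\section{Normalization and Transfer}\label{sec:transfer}

Write $J=H_1+iH_2$ with $H_1,H_2$ Hermitian. Then $P_{N,\tau}\propto\exp[-p\Tr H_1^2-q\Tr H_2^2]$, where $p=N/(1+\tau)$ and $q=N/(1-\tau)$. For real $s>-N/2$, let $P_s\propto e^{-sS}P_{N,\tau}$, with expectation $\E_s$ and correlation functions $\rho_s^k$. This Gaussian measure has parameters
\[
p_s=p+s,\qquad q_s=q+s,\qquad a_s=a+s,\qquad\tau_s=b/a_s .
\]
Since $S$ is a sum of two independent gamma variables,
\[
M(s):=\E_0e^{-s(S-N)}=e^{sN}(1+s/p)^{-N^2/2}(1+s/q)^{-N^2/2}.
\]
For complex $|s|\le N/4$ this gives the following expansion, which may be differentiated:
\begin{equation}\label{logM}
\log M(s)=\frac{\kappa_2}2s^2-\frac{\kappa_3}6s^3+\O\Big(\frac{|s|^4}{N^2}\Big),\qquad \kappa_2=1+\tau^2,\quad\kappa_3=\frac{2(1+3\tau^2)}N .
\end{equation}
For fixed $\sigma\in\R$ and large $N$ we also have
\begin{equation}\label{Mdecay}
|M(\sigma+it)|\le C_\sigma\big(1+t^2/(4N^2)\big)^{-N^2/4},\qquad t\in\R .
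\end{equation}
By Fourier inversion, $g(N+\cdot)$ differs from the centered normal density of variance $\kappa_2$ by $o(1)$, uniformly on $\R$ and in $\tau$. Shifting the contour gives, for each fixed $\sigma>0$,
\begin{equation}\label{gbound}
g(r)+|g'(r)|\le C_\sigma e^{-\sigma|r-N|}.
\end{equation}

\begin{lemma}\label{lem:norm}
There are absolute constants $A_0,N_0$ with the following property. Let $N\geq N_0$ and let $J$ have a law of the form \eqref{general}, with $w$ log-concave or a point mass on $(0,\infty)$. Then for some $c\in\R\cup i\R$ and $\tau\in[0,1)$, the law of $cJ$ is $P_\mu$ with an $A_0$-admissible $\mu$.
\end{lemma}

\begin{proof}
We may assume $b_0\ge0$. For each $a_0>b_0$, the measure \eqref{general} is the Gaussian measure with parameters $(a_0,b_0)$, reweighted by $w(S)e^{a_0S}$. The law of $S$ is therefore log-concave and has a finite mean. The Gaussian mean $N^2a_0/(a_0^2-b_0^2)$ decreases from $\infty$ to $0$ as $a_0$ increases, so one value of $a_0$ makes the two means agree. Rescale $J$ so that both equal $N$. The Gaussian measure becomes $P_{N,\tau}$ with $\tau=b_0/a_0$.

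For a point mass we get $\mu=\delta_N/g(N)$, and $g(N)$ is bounded below. Otherwise $\mu$ has a log-concave density, again denoted by $w$, and $(w-1)g$ is orthogonal to affine functions. We use the usual two-crossing argument. The set $\{w\ge1\}$ is an interval with endpoints $r_1\le r_2$. If $r_2=\infty$, then $(w-1)(r-r_1)\ge0$, which forces $w=1$ almost everywhere. If $r_2<\infty$, then $(w-1)(r-r_1)(r-r_2)\le0$, and we integrate this against $g$. In both cases $\Var_\mu S\le\kappa_2\le2$.

By Chebyshev's inequality, $w(r_0)\ge1/2$ for some $r_0$ with $|r_0-N|\le2$. Since $g\geq c$ on $[N-4,N+4]$, this interval has $\mu$-measure at most $C$. Hence $w\le C$ at some point of $[N+3,N+4]$ and at some point of $[N-4,N-3]$. Log-concavity now gives $w(r)\le e^{C'|r-N|}$ for $|r-N|\ge4$.
\end{proof}

We recall two facts about $P_s$; see \cite{FKS,ACV}. First, by the Schur decomposition, $S-\sum|z_j|^2$ is independent of the eigenvalues. It is gamma distributed with shape $N(N-1)/2$ and rate $a_s$. Let $g_T$ be its density for $s=0$. Then, for bounded symmetric functions $F$ of the eigenvalues,
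\begin{equation}\label{schur}
g(r)\,\E^{[r]}F=\E_0\Big[F\,g_T\Big(r-\sum|z_j|^2\Big)\Big].
\end{equation}
This holds for every $r>0$, because both sides are continuous in $r$ when $F$ is continuous.

Second, the eigenvalues form the determinantal orthogonal polynomial ensemble with weight $W_s(x+iy)=e^{-p_sx^2-q_sy^2}$. The orthogonal polynomials are Hermite polynomials \cite{EM,DGIL}, and the kernel is
\begin{equation}\label{hermite}
\frac{\sqrt{p_sq_s}}\pi\sqrt{W_s(z)W_s(z')}\sum_{n<N}\frac{h_n(\beta_sz)h_n(\beta_s\bar z')}{n!},\qquad h_n(\zeta):=\E(\zeta+i\sqrt{\tau_s}\,\mathcal N)^n .
\end{equation}
Here $\beta_s^2=p_sq_s/a_s$ and $\mathcal N$ is standard normal. Thus $\rho_s^k$ extends holomorphically to $\Re s>-N/2$. In that half-plane, $|W_s|\le1$, $|\tau_s|\le1$ and $|\beta_s|^2\le2(N+|s|)$. Moreover $|h_n(\zeta)|\le(|\zeta|+\sqrt n)^n$. For $z_1,\dots,z_k$ in a fixed bounded set we obtain
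\begin{equation}\label{crude}
|\rho_s^k(z)|\le\omega^{-k/2}(2+|s|/N)^{CN},\qquad\Re s\ge-N/4 .
\end{equation}

For $f$ holomorphic in $\Re s>-N/2$, with growth as in \eqref{crude}, define
\[
\check f(r):=\frac1{2\pi i}\int_{i\R}e^{s(r-N)}M(s)f(s)\,ds,\qquad\langle f\rangle:=\int\check f\,d\mu .
\]
Note that $\langle1\rangle=1$. By \eqref{schur}, the product of $g(r)$ and the $k$-point function of $P^{[r]}$ at $z$ is continuous in $r$. Its integral against $e^{-s(r-N)}$ is $M(s)\rho_s^k(z)$. Laplace inversion, justified by \eqref{Mdecay} and \eqref{crude}, gives
\begin{equation}\label{rep}
\rho_\mu^k(z)=\langle\rho^k_s(z)\rangle .
\end{equation}

\begin{lemma}[Transfer]\label{lem:transfer}
Fix $m\in\mathbb N$ and $\delta'\in(0,1/4]$. Suppose that $f$ is holomorphic in $\Re s>-N/2$ and that, for some $B>0$,
\begin{align}
|f(s)|&\le B(1+|s|)^m&&\text{for real }|s|\le\delta'N,\label{T1}\\
|f(s)|&\le B(2+|s|/N)^{mN}&&\text{for }\Re s\ge-N/4 .\label{T2}
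\end{align}
Then $|\langle f\rangle|\le CB$ for $N\ge N_0$, where $C$ and $N_0$ depend only on $m,\delta',A$.
\end{lemma}

\begin{proof}
Consider $f(s)/(B(s+i)^m)$ on the upper half-disc of radius $\delta'N$. Its modulus is at most $2^{m/2}$ on the diameter and at most $3^{mN}$ on the arc. Seen from a point with $|s|\le\delta'N/2$, the arc has harmonic measure at most $C\Im s/N$. The two-constants theorem, applied also to the lower half-disc, gives
\[
|f(s)|\le CB(1+|s|)^me^{C|\Im s|},\qquad|s|\le\delta'N/2 .
\]
Now integrate $|Mf|$ over the lines $s=\pm A+it$. For $|t|\le\delta'N/4$, \eqref{Mdecay} gives $|M|\le Ce^{-ct^2}$, so this part is at most $CB$. By \eqref{Mdecay} and \eqref{T2}, the rest is at most $CBe^{-cN^2}$. Moving the contour to $\Re s=-A$ for $r>N$, and to $\Re s=A$ for $r\le N$, we find $|\check f(r)|\le CBe^{-A|r-N|}$. Admissibility finishes the proof.
\end{proof}

We will apply the lemma to $\rho_s^k$ minus a Taylor polynomial. By \eqref{crude} and Cauchy's estimates, \eqref{T2} is then automatic whenever $B\ge e^{-CN}\omega^{-k/2}$.

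\begin{lemma}\label{lem:moments}
We have $\theta=\O(1)$, and
\[
\langle s\rangle=-\frac{\theta\kappa_3}{2\kappa_2^2}+\O(N^{-2}),\qquad\langle s^2\rangle=-\frac\theta{\kappa_2}+\O(N^{-1}).
\]
\end{lemma}

\begin{proof}
The bound on $\theta$ follows from \eqref{gbound}. By the definition of $\langle\cdot\rangle$, we have $\langle M'/M\rangle=-\E_\mu(S-N)=0$ and $\langle M''/M\rangle=\Var_\mu S$. For $|s|\le N/4$, \eqref{logM} gives
\[
\frac{M'}M=\kappa_2s-\frac{\kappa_3}2s^2+\O\Big(\frac{|s|^3}{N^2}\Big),\qquad\frac{M''}M=\kappa_2+\kappa_2^2s^2+\O\Big(\frac{(1+|s|)^3}N\Big).
\]
Apply Lemma \ref{lem:transfer} to the two remainders and solve for $\langle s^2\rangle$ and $\langle s\rangle$.
\end{proof}

\section{Asymptotics for the Gaussian Family}\label{sec:gauss}

In this section $s$ is real and $|s|\le\delta'N$, where $\delta'$ is a sufficiently small constant. Put
\[
\lambda_s:=(2a_sp_s/q_s)^{1/2}\asymp\sqrt N,\qquad\eta_s:=q_s/p_s\asymp1/\omega .
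\]
Then $a_s\asymp N/\omega$ and $\lambda_0=\sqrt{2N}/(1+\tau)$. For $m\geq1$, the $m$-th derivatives of $\log a_s$, $\log\lambda_s$ and $\log\eta_s$ are $\O(N^{-m})$.

Let $\psi_n$ be the orthonormal Hermite functions, and let $\Pi$ be the projection onto $\psi_0,\dots,\psi_{N-1}$. Set
\[
\psi_{n,s}(u):=\lambda_s^{1/2}\psi_n(\lambda_su),\qquad\cK_s(u,u'):=\sum_{n<N}\psi_{n,s}(u)\psi_{n,s}(u').
\]
By Plancherel's theorem in $y$, the functions
\begin{equation}\label{phi}
\phi_{n,m}(x+iy):=\sqrt{\frac{a_s}\pi}\int e^{2ia_syv}\,\psi_{n,s}(x+v)\,(2a_s)^{1/4}\psi_m(\sqrt{2a_s}\,v)\,dv
\end{equation}
form an orthonormal basis of $L^2(\C)$. By Parseval's identity, $\sum_n|\phi_{n,m}(z)|^2=a_s/\pi$.

Write $\phi_n:=\phi_{n,0}$. Completing the square shows that $\phi_n(z)$ is $e^{-a_sy^2-p_sz^2/2}$ times a polynomial in $z$ of degree $n$. This exponential has squared modulus $W_s$. Hence $K_s(z,z'):=\sum_{n<N}\phi_n(z)\overline{\phi_n(z')}$ agrees with \eqref{hermite}, up to phases that cancel in determinants. Explicitly,
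\begin{equation}\label{window}
\begin{gathered}
K_s(z,z')=\iint G_s(v,y)\,\overline{G_s(v',y')}\,\cK_s(x+v,x'+v')\,dv\,dv',\\
G_s(v,y):=(a_s/\pi)^{1/2}(2a_s/\pi)^{1/4}e^{-a_sv^2+2ia_syv}.
\end{gathered}
\end{equation}
Mehler's formula applied to \eqref{hermite} gives, for $|t|\tau_s<1$,
\begin{equation}\label{mehler}
\frac\pi{a_s}\sum_{n\ge0}t^n|\phi_n(z)|^2=\sqrt{\frac{1-\tau_s^2}{1-t^2\tau_s^2}}\exp\Big[\frac{t-1}2\Big(\frac{1+\tau_s}{1+t\tau_s}\lambda_s^2x^2+\frac{1-\tau_s}{1-t\tau_s}\eta_s^2\lambda_s^2y^2\Big)\Big].
\end{equation}

\begin{prop}\label{prop:interior}
In the setting of Theorem \ref{thm:strong}, $a^{-k}\rho_s^k(z)=\Phi(1+s/a)+\O(e^{-cN\omega})$.
\end{prop}

\begin{proof}
If the sum defining $K_s$ is extended to all $n\geq0$, then $\cK_s$ in \eqref{window} becomes the identity. The resulting Gaussian integral equals $a_sK_\strong(\sqrt{a_s}z,\sqrt{a_s}z')$, up to phases that cancel in determinants.

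It remains to bound the tail. For $z\in(1-\delta)E$ and small $\delta'$ we have $\lambda_s^2(x^2+\eta_s^2y^2)\le2(1-\delta)N$. Take $t=1+c_1(1-\tau_s)$ in \eqref{mehler}. Then $1-t\tau_s\ge(1-c_1)(1-\tau_s)$ and $\log t\ge(1-c_1)(t-1)$. For small $c_1$ it follows that
\[
\sum_{n\ge N}|\phi_n(z)|^2\le Ca\exp\Big[N(t-1)\Big(\frac{1-\delta}{1-c_1}-1+c_1\Big)\Big]\le Cae^{-cN\omega}.
\]
The Cauchy--Schwarz inequality handles the off-diagonal entries.
\end{proof}

Next we collect bounds on Hermite functions. With $\Lambda:=|2n+1-u^2|+n^{1/3}$,
\begin{equation}\label{AW}
|\psi_n^{(m)}(u)|\le C_m\Lambda^{m/2-1/4},\qquad u\in\R,\ n\ge1 .
\end{equation}
The case $m=0$ is classical \cite{AW}. Since $|u|\le C\Lambda^{3/2}$, the function $\Lambda$ varies by a bounded factor on intervals of length $c\Lambda^{-1/2}$. The equation $\psi_n''=(u^2-2n-1)\psi_n$ gives the case $m=2$, and interpolation on such an interval gives $m=1$. Differentiating the equation gives the remaining cases.

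Set $\Delta_s(u):=|1-\lambda_s^2u^2/(2N)|+N^{-2/3}$. We use \eqref{AW}, the identity $2\Pi(u,u)=\psi_N'(u)^2+(2N-u^2)\psi_N(u)^2$, and the standard bound $\Pi(u,u)\le C\sqrt N$. For $|n-N|\le2$ they give
\begin{equation}\label{scaled}
|\partial_s^m\psi_{n,s}(u)|\le C(1+|u|)^m\Delta_s(u)^{m/2-1/4},\qquad\cK_s(u,u)\le CN\min\{1,\Delta_s(u)^{1/2}\}.
\end{equation}
Finally, $(2u\partial_u+1)\psi_n=\sqrt{n(n-1)}\,\psi_{n-2}-\sqrt{(n+1)(n+2)}\,\psi_{n+2}$. Hence the derivative of $\cK_s$ telescopes:
\begin{equation}\label{telescope}
\partial_s\cK_s=-\frac{\partial_s\lambda_s}{2\lambda_s}\sum_{n=N-2}^{N-1}\sqrt{(n+1)(n+2)}\,\big(\psi_{n+2,s}\otimes\psi_{n,s}+\psi_{n,s}\otimes\psi_{n+2,s}\big).
\end{equation}

\begin{prop}\label{prop:deriv}
Let $L:=N\ell$. In the setting of Theorem \ref{thm:all}(a), for $m=1,2$,
\[
|\partial_s^m\rho_s^k(z)|\le C(1+|s|/L)^C\,\eps\, d^{\,k-1}L^{2-m}.
\]
If $k=1$ and $Z=1+\tau$, this also holds for $m=3$.
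\end{prop}

\begin{proof}
\emph{Case 1: $\omega\le N^{-1/3}$.} Here $L=N^{1/3}$, $\eps=\sqrt a$ and $a^{-1/2}\le CN^{-2/3}\le C\Delta$. In this case we write $\lesssim$ for a bound up to a factor $C(1+|s|/L)^C$.

For $u=x_j+v$, the ratio $\Delta_s(u)/\Delta$ and its inverse are $\lesssim(1+\sqrt a|v|)^2$. Consider \eqref{window} with $z=z_j$ and $z'=z_l$. Up to powers of $1+\sqrt a|v|+\sqrt a|v'|$, \eqref{scaled} and \eqref{telescope} give
\[
|\cK_s|\lesssim N\sqrt\Delta,\qquad|\partial_s^i\cK_s|\lesssim\Delta^{i/2-1}\quad(i\ge1).
\]
These powers are absorbed by the windows, since for bounded $y$
\[
|\partial_s^iG_s(v,y)|\le Ca^{3/4-i/2}e^{-a_sv^2/2}.
\]

Differentiate \eqref{window} $m$ times. A term with $i\ge1$ derivatives on $\cK_s$ is $\lesssim a^{1/2-(m-i)/2}\Delta^{i/2-1}$. In a term with no derivative on $\cK_s$, we use that $\cK_s$ is an orthogonal projection. The $L^2$ norms of the windows then bound this term by $Ca^{1-m/2}$. Altogether,
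\[
|K_s(z_j,z_l)|\lesssim d,\qquad|\partial_s^mK_s(z_j,z_l)|\lesssim\sqrt a\,\Delta^{m/2-1}\quad(m=1,2,3).
\]
Since $\Delta^{-1/2}\le L$, the case $m=1$ follows. The second derivative of the determinant is $\lesssim\sqrt a\,d^{k-1}+a\Delta^{-1}d^{k-2}$, and $\sqrt a\le C\Delta d$. This gives the case $m=2$. For $Z=1+\tau$ we have $\Delta^{1/2}=1/L$, which gives the case $m=3$.

\emph{Case 2: $\omega>N^{-1/3}$.} Here $L=\sqrt{N\omega}$, $\ell\asymp a^{-1/2}$, $d\asymp a$ and $\eps\asymp a/L^2$. It suffices to prove $|\partial_s^m\rho_s^k|\le Ca^kL^{-m}$ for $m\le3$. Define
\begin{gather*}
X_s:=\lambda_sX,\qquad Y_s:=\eta_s\lambda_sY,\qquad(T_sf)(u):=e^{iY_su}f(u-X_s),\qquad\Pi_s:=T_s^*\Pi T_s,\\
f_j(u):=(\eta_s/\pi)^{1/4}\exp\Big[-\frac{\eta_s}2\big(u-\lambda_s(x_j-X)\big)^2+i\eta_s\lambda_s(y_j-Y)u\Big].
\end{gather*}
The substitution $u=\lambda_s(x+v)$ in \eqref{phi} shows that $\rho_s^k(z)=(a_s/\pi)^k\det\big((\Pi_sf_j,f_l)\big)_{j,l}$, where $(\cdot,\cdot)$ is the inner product of $L^2(\R)$. Since $Z\in E$, we have $X_s^2+Y_s^2\le3N$.

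Call $f$ a \emph{window} if $f(u)=\eta_s^{1/4}H(\sqrt{\eta_s}\,u)$, with $H$ in a bounded subset of Schwartz space that does not depend on $N,\tau,s$. Because $\eta_s\lambda_s^2=2a_s$ and $|z_j-Z|\le Ca^{-1/2}$, the functions $N^m\partial_s^mf_j$ are windows. We claim that every window satisfies
\begin{equation}\label{overlap}
|(T_sf,\psi_n)|\le CL^{-1/2},\qquad n=N-1,N .
\end{equation}
Indeed, one of $X_s^2,Y_s^2$ is at most $3N/2$. By \eqref{AW}, $|\psi_n(u)|\le CN^{-1/4}$ for $u^2\le7N/4$, and $\psi_n$ is bounded everywhere. If $X_s^2\le3N/2$, we use $\|f\|_1\le C$ and the rapid decay of $f$. If $Y_s^2\le3N/2$, we take Fourier transforms, which preserve $|\psi_n|$. The function $\hat f$ has $L^1$ norm at most $C\eta_s^{1/4}$ and decays rapidly on the scale $\sqrt{\eta_s}\le CN^{1/6}$. Both cases give the bound $C(\eta_s/N)^{1/4}$, which proves \eqref{overlap}.

Now $\partial_s\Pi_s=[\Pi_s,\Gamma_s]$, where $\Gamma_s:=i(\partial_sY_s)u-(\partial_sX_s)\partial_u$. The two coefficients of $\Gamma_s^{(i)}:=\partial_s^i\Gamma_s$ are $\O(N^{-1/2-i})$. This has two consequences.

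First, $LN^i\Gamma_s^{(i)}$ maps windows to windows. Second, $[\Pi_s,\Gamma_s^{(i)}]=T_s^*[\Pi,\Gamma_s^{(i)}]T_s$. By the ladder relations, $[\Pi,\Gamma_s^{(i)}]$ is a combination of $\psi_N\otimes\psi_{N-1}$ and $\psi_{N-1}\otimes\psi_N$ with coefficients $\O(N^{-i})$. Hence \eqref{overlap} gives $|([\Pi_s,\Gamma_s^{(i)}]f,f')|\le CL^{-1}N^{-i}$ for windows $f,f'$.

For $m\ge1$, the operator $\partial_s^m\Pi_s$ is a sum of iterated commutators of $\Pi_s$ with $\Gamma_s^{(i_1)},\dots,\Gamma_s^{(i_r)}$, where $r+i_1+\dots+i_r=m$. Keep the innermost commutator and let the other factors act on the windows. Since $L\le N$, we obtain $|\partial_s^m(\Pi_sf_j,f_l)|\le CL^{-m}$, as required.
\end{proof}

The next proposition will show that the bound for $m=2$ is attained at the tip.

\begin{prop}\label{prop:tip}
For every sequence $\tau_N\in[0,1)$,
\[
\liminf_{N\to\infty}\ \eps^{-1}\sup_{|\xi|\le1}\big|\partial_s^2\rho_s^1(1+\tau+\xi\ell)\big|_{s=0}>0 .
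\]
\end{prop}

\begin{proof}
Take $Z=1+\tau$, so that $d\asymp\eps L^2$. For real $\xi,\sigma$, put $s=\sigma L$, $x=1+\tau+\xi\ell$ and $f_N(\xi,\sigma):=\rho_s^1(x)/d$. Then
\[
\frac{\lambda_sx}{\sqrt{2N}}=1+\ell\Big(\frac\xi{1+\tau}+c_N\sigma\Big)+\O(\ell^2),\qquad c_N:=\frac N2\Big(\frac1p+\frac1a-\frac1q\Big)\asymp1 .
\]
We claim that every subsequence has a further subsequence along which $f_N(\xi,\sigma)\to F(c_1\xi+c_2\sigma)$ pointwise. Here $c_1,c_2>0$, and $F$ is real analytic and positive, with $F(+\infty)=0$. We may assume that $\tau_N$ and $c_N$ converge, and that $\omega N^{1/3}$ converges in $[0,\infty]$.

If the last limit is finite, we insert the convergence of the GUE kernel to the Airy kernel into \eqref{window}. Dominated convergence applies by \eqref{scaled}. For some $c>0$ and $c_3\ge0$, it gives
\[
F(t)=c\int_t^\infty\Big(\int e^{-v^2}\operatorname{Ai}(t'+c_3v)\,dv\Big)^2dt'.
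\]

If the limit is infinite, we regard $\pi a_s^{-1}|\phi_n(x)|^2$ as a probability distribution in $n$. With $t=e^{i\vartheta/L}$, formula \eqref{mehler} is its characteristic function. The logarithm equals
\[
i\vartheta\,\frac{\lambda_s^2x^2}{2L}-\frac{\vartheta^2}{2(1+\tau)}+o(1),
\]
because $N\omega^3\to\infty$. The distribution is thus asymptotically normal on the scale $L$. Its mass on $\{n<N\}$ shows that $F$ is a multiple of the complementary error function. This proves the claim.

By Proposition \ref{prop:deriv}, $\partial_\sigma^3f_N$ is locally bounded. Hence $\partial_\sigma^2f_N(\xi,0)\to c_2^2F''(c_1\xi)$. The analytic function $F$ is not affine, so this limit is nonzero for some $|\xi|\le1$. Since $\partial_s^2\rho_s^1=dL^{-2}\partial_\sigma^2f_N$, the proposition follows.
\end{proof}

\section{Proof of the theorems on correlation functions}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
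Put $\zeta_j=\sqrt az_j$. Then $\Phi(t)=(t/\pi)^k\sum_\sigma\operatorname{sgn}(\sigma)e^{tR_\sigma}$, where $\sigma$ runs over permutations and $R_\sigma:=\sum_j(\zeta_j\bar\zeta_{\sigma(j)}-|\zeta_j|^2)$. The contribution of each cycle to $R_\sigma$ is invariant under a common translation of its points. Hence
\[
|R_\sigma|\le C\sum_j|\zeta_j-\zeta_{\sigma(j)}|^2=-2C\Re R_\sigma .
\]
Therefore $\Phi$ and its first three derivatives are bounded on $[1/2,2]$, uniformly in $z$.

By Proposition \ref{prop:interior}, the function
\[
f(s):=a^{-k}\rho_s^k(z)-\Phi(1)-\frac sa\Phi'(1)-\frac{s^2}{2a^2}\Phi''(1)
\]
satisfies \eqref{T1} with $B=C(a^{-3}+e^{-cN\omega})$. It satisfies \eqref{T2} by \eqref{crude}. The theorem follows from \eqref{rep} and Lemmas \ref{lem:transfer} and \ref{lem:moments}, since $1/a=(1-\tau^2)/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Primes denote $s$-derivatives at $s=0$. By Proposition \ref{prop:deriv}, the function $\rho_s^k-\rho_0^k-s(\rho^k)'$ satisfies \eqref{T1} with $B=C\eps d^{k-1}$. Since $\eps,d\ge\omega^{-1/2}$, it also satisfies \eqref{T2}. Moreover,
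\[
|\langle s\rangle(\rho^k)'|\le CN^{-1}L\,\eps d^{k-1},\qquad L\le\sqrt N .
\]
Part (a) follows from \eqref{rep} and Lemma \ref{lem:transfer}.

For (b) we expand one order further. For $|x-1-\tau|\le\ell$, the case $m=3$ of Proposition \ref{prop:deriv}, together with Lemma \ref{lem:moments}, gives
\[
\rho_\mu^1(x)-\rho^1_{N,\tau}(x)=-\frac\theta{2\kappa_2}(\rho^1)''(x)+\O\Big(\frac{\eps L}N+\frac\eps L\Big).
\]
The error is $o(\eps)$, and Proposition \ref{prop:tip} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
(a) Here $\sqrt a\asymp N/\alpha$, and $\alpha$ is bounded. By Theorem \ref{thm:all}, replacing $\rho_\mu^k$ by $\rho_0^k$ costs at most $Ca^{k/2}N^{k-1}(N\nu)^{-2k}=\O(\alpha^{-k}N^{-1})$.

The Plancherel--Rotach asymptotics of the GUE kernel (see \cite[Theorem 1.3]{KSSV}) give
\[
\cK_0(u,u')=\frac{\sin\big(\pi N\int_{u'}^u\nu(t)\,dt\big)}{\pi(u-u')}+\O(1),
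\]
uniformly for $u/(1+\tau)$ and $u'/(1+\tau)$ in compact subsets of $(-1,1)$. Since $|\cK_0|\le CN$ everywhere, it follows for all real $u,u'$ that
\[
\cK_0(u,u')=\frac{N\nu}{2\pi}\int_{-\pi}^\pi e^{iN\nu t(u-u')}dt+\O\big(1+N|u-X|+N|u'-X|\big),
\]
where $\nu=\nu(X)$. Insert this into \eqref{window}. The Gaussian integrals over $v$ and $v'$ turn the main term into exactly $(N\nu)^2K_\weak(\zeta_j,\zeta_l)$. The error term contributes $\O(\sqrt a)$, because $N/\sqrt a$ is bounded. So the rescaled kernel is $K_\weak+\O(1/(\alpha N))$. As $|K_\weak|\le C/\alpha$, part (a) follows.

(b) Let $n=\lceil N/2\rceil$. By \eqref{hermite},
\[
\rho_s^1(0)=\frac{\sqrt{p_sq_s}}\pi\sum_{j<n}\binom{2j}j\Big(\frac{\tau_s^2}4\Big)^j .
\]
Since $a\ge cN^2$, we have $|\partial_s^m\rho_s^1(0)|\le CN^{-m}\rho_0^1(0)$ for $m=1,2$ and real $|s|\le\delta'N$. Lemmas \ref{lem:transfer} and \ref{lem:moments} give $\rho_\mu^1(0)=\rho_0^1(0)(1+\O(N^{-2}))$.

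Differentiation in $\tau^2$ verifies the identity
\[
\frac\pi a\rho_0^1(0)=\frac{\Gamma(n+\frac12)}{\sqrt\pi\,\Gamma(n)}\int_0^{-2\log\tau}\frac{e^{-nv}\,dv}{\sqrt{1-e^{-v}}}.
\]
Up to factors $1+\O(N^{-2})$, the quotient $\Gamma(n+\frac12)/\Gamma(n)$ is $\sqrt{n-1/4}$, the integrand is $v^{-1/2}e^{-(n-1/4)v}$, and the upper limit is $\pi^2\alpha^2/N$. Since $n-\frac14=\frac N2-\frac{(-1)^N}4$, we get
\[
\frac{\rho_\mu^1(0)}{(N\nu)^2}=\frac1{\pi\alpha^2}\erf\Big(\frac{\pi\alpha}{\sqrt2}\Big(1-\frac{(-1)^N}{4N}\Big)\Big)\big(1+\O(N^{-2})\big).
\]
Finally, $K_\weak(0,0)=(\pi\alpha^2)^{-1}\erf(\pi\alpha/\sqrt2)$, and Taylor's formula gives the claim.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:ACV}(a)]
In \cite[Lemma 5]{ACV}, a Gaussian measure with parameters $(a_*,b_*)$ is chosen as a reference. Let $m_*$ be its mean of $S$. The defining equation there says that the trace-squared ensemble is this measure reweighted by $e^{-\gamma(S-m_*)^2}$, and that $m_*=NK_p$ in the fixed trace case. So for the fixed trace ensemble, $a_*$ is exactly the parameter $a_0$ in the proof of Lemma \ref{lem:norm}.

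For the trace-squared ensemble, rescale so that $m_*=N$. The weight becomes $e^{-\gamma'(S-N)^2}$ with $\gamma'\asymp1$, and its Gaussian expectation is bounded below. The quantity $\E_0[(S-N)e^{-\gamma'(S-N)^2}]$ is a Gaussian integral of $t\Im M(it)$, and $|\Im M(it)|\le C|t|^3/N$. Hence the mean of $S$ is $N+\O(1/N)$, and $a_0=a_*+\O(1/N)$.

For fixed $\tau$, replacing $a_0$ by $a_*$ in Theorem \ref{thm:strong} only adds a term $\O(N^{-2})\Phi'(1)$, up to smaller errors. For $k=2$ we have $\Phi(t)=\pi^{-2}t^2(1-e^{-t|\zeta_1-\zeta_2|^2})$. Thus $\Phi'(1)$ and $\Phi''(1)$ are linearly independent functions of $\zeta_1-\zeta_2$. Also, $\theta$ has a positive limit for $\gamma>0$, by the local limit theorem for $g$. The rate is therefore exactly $N^{-2}$.

In the weak regime of \cite{ACV}, with their constant $C$ and their $\tau$, we have $a_0-b_*=NC/2+\O(1)$ and $a_0+b_*=N/(1-\tau)+\O(N)$. After undoing the normalization, our $\nu$ and $\alpha$ therefore differ from theirs by $\O(1/N)$. Theorem \ref{thm:weak} gives the error $\O(1/N)$.
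\end{proof}

\section{Proof of the theorem on total variation}\label{sec:TV}

We write $D=D_N$, and in case (a) we may take $D$ to be the whole strip. Let $\mathcal F$ be the set of real measurable functions $F$ of the configuration in $D$ with $|F|\le1$.

Let $Q$ be the projection with kernel $K_s$. Let $\Psi$ be the normalized Slater determinant of $\phi_0,\dots,\phi_{N-1}$, so that $|\Psi|^2$ is the eigenvalue density under $P_s$. For an operator $B$ on $L^2(\C)$, let $\widehat B$ be the sum of its actions on the $N$ variables. Expanding in Slater determinants gives
\begin{equation}\label{second}
\|(\widehat B-\Tr QBQ)\Psi\|=\|(1-Q)BQ\|_\HS .
\end{equation}
In particular, for real $f$,
\begin{equation}\label{var}
\Var_s\sum f(z_j)=\|(1-Q)fQ\|_\HS^2=\frac12\iint|f(z)-f(z')|^2|K_s(z,z')|^2dz\,dz' .
\end{equation}

For real $h$, the next lemma can also be derived from the martingale property of conditional kernels \cite{BQS}. We need the freedom to add an imaginary part.

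\begin{lemma}\label{lem:cov}
Let $h$ be a complex polynomial in $x,y$, and let $V:=(1-Q)hQ$. For $F\in\mathcal F$,
\[
\Big|\Cov_s\Big(F,\sum\Re h(z_j)\Big)\Big|\le2\big(\|1_DV\|_\HS+\|V1_D\|_\HS\big).
\]
\end{lemma}

\begin{proof}
Put $F_0=F-\E_sF$ and $B=1_{D^c}(V-V^*)1_{D^c}$. The operator $\widehat B$ is anti-Hermitian. It commutes with $F_0$, because it only moves points within $D^c$. Hence $\Re(\widehat B\Psi,F_0\Psi)=0$, and the covariance equals $\Re((\widehat h-\widehat B)\Psi,F_0\Psi)$.

Since $F_0\Psi\perp\Psi$ and $\|F_0\Psi\|\le1$, \eqref{second} bounds this by $\|(1-Q)(h-B)Q\|_\HS$. Now $(1-Q)(h-B)Q=(1-Q)(V-V^*-B)Q$, and
\[
\|V-V^*-B\|_\HS\le\|1_D(V-V^*)\|_\HS+\|(V-V^*)1_D\|_\HS .\qedhere
\]
\end{proof}

Let $\mathsf a$ and $\mathsf b$ be the standard lowering operators for the indices $n$ and $m$ of $\phi_{n,m}$. From \eqref{phi} we read off
\begin{equation}\label{ladder}
x=\frac{\mathsf a+\mathsf a^*}{\sqrt2\lambda_s}-\frac{\mathsf b+\mathsf b^*}{2\sqrt{a_s}},\qquad y=\frac{i\lambda_s(\mathsf a-\mathsf a^*)}{2\sqrt2a_s}+\frac{i(\mathsf b-\mathsf b^*)}{2\sqrt{a_s}},\qquad\partial_x=\frac{\lambda_s(\mathsf a-\mathsf a^*)}{\sqrt2}.
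\end{equation}

\begin{lemma}\label{lem:ancillary}
Under the assumptions of Theorem \ref{thm:TV}, $\sup_{F\in\mathcal F}|\E_sF-\E_0F|\to0$ for each fixed $s\in\R$.
\end{lemma}

\begin{proof}
We have $\partial_s\E_sF=-\Cov_s(F,\sum|z_j|^2)$. We show that this tends to $0$ uniformly for bounded $s$. Apply Lemma \ref{lem:cov} to $h=x^2+y^2+i\beta xy$, with $\beta$ real and bounded.

Let $Q'\geq Q$ be the projection onto the span of the $\phi_{n,m}$ with $n\le N$ and $m\le2$. By \eqref{ladder}, $V=V_0+V_1$, where
\[
V_0=\Big(\frac1{2\lambda_s^2}-\frac{\lambda_s^2}{8a_s^2}+\frac\beta{4a_s}\Big)(1-Q)\mathsf a^{*2}Q,\qquad V_1=Q'V_1Q,\qquad\|V_1\|\le Ca^{-1/2}.
\]
Thus $\|1_DV_1\|_\HS^2+\|V_11_D\|_\HS^2\le Ca^{-1}\Tr(1_DQ')$. The operator $V_0$ is a combination of $\phi_N\otimes\bar\phi_{N-2}$ and $\phi_{N+1}\otimes\bar\phi_{N-1}$ with bounded coefficients.

In case (a), take $\beta=0$. By Plancherel's theorem, the $x$-marginal of $|\phi_{n,m}|^2$ is $\psi_{n,s}^2$ convolved with a probability density of width $\O(a^{-1/2})$. We use Markov's inequality with the moment bound $\|u^j\psi_n\|^2\le(2n+2j)^j$. It shows that this marginal has mass $o(1)$ outside the $\delta$-neighborhood of $[-1-\tau,1+\tau]$, for every $\delta>0$ and uniformly in $n\le N+1$.

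The part of $I_N$ in that neighborhood is an interval of length at most $2\delta+o(1)$. So \eqref{scaled} gives
\[
\Tr(1_DQ')\le C\delta N+o(N),\qquad\|1_D\phi_n\|^2\le C\sqrt\delta+o(1)\quad(|n-N|\le2).
\]
Since $a\ge N$ and $\delta$ is arbitrary, both $V_0$ and $V_1$ contribute $o(1)$.

In case (b) we have $a\asymp N$, so a bounded choice of $\beta$ makes $V_0=0$. By \eqref{ladder}, for $n\le N$ and $m\le2$,
\[
\Big\|\Big(\frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}-\frac nN\Big)\phi_{n,m}\Big\|\le CN^{-1/2}.
\]
By Chebyshev's inequality, the density $Q'(z,z)$ has mass $\O(\delta^{-2})$ outside $(1+\delta)E$. It is also bounded by $3a_s/\pi$. Hence $\Tr(1_DQ')=o(N)$.
\end{proof}

To pass from exponential tilts to a hard constraint, we need equicontinuity in the value of $S$. For a bounded symmetric function $F$ of the eigenvalues, put
\[
u_F(t):=g(N+t)\,\E^{[N+t]}F ,
\]
extended by $0$ for $t\le-N$. This function is continuous by \eqref{schur}.

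\begin{lemma}\label{lem:equi}
There are symmetric functions $0\le\chi_N\le1$ of the eigenvalues with $\E_0\chi_N\to1$, such that the functions $u_{F\chi_N}$, for $F\in\mathcal F$ and large $N$, are equicontinuous.
\end{lemma}

\begin{proof}
In case (b), take $\chi_N=1$. The claim follows from \eqref{schur}, since $\|g_T'\|_\infty\le Ca^2/N^2\le C$.

In case (a) we integrate by parts along a vector field that does not affect $D$. Here $s=0$. For large $N$, one of the intervals $\pm[\frac14,\frac34]$ misses $I_N$. For each of the two, fix a smooth $\varphi\not\equiv0$ supported in it, with $x\varphi(x)\ge0$. Using the appropriate one, put
\[
\mathcal V:=\frac1N\sum_j\varphi(x_j)\partial_{x_j},\qquad B:=\frac1N\Big(\varphi\,\partial_x+\frac{\varphi'}2\Big).
\]
Every $F\in\mathcal F$ is invariant under the flow of $\mathcal V$. For smooth, real, bounded $H$ with bounded gradient, this gives
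\[
\E_0[F\,\mathcal VH]=-2\Re(\widehat B\Psi,FH\Psi).
\]
The operator $B$ is anti-symmetric, so $\Tr QBQ$ is imaginary. By \eqref{second},
\begin{equation}\label{ibp}
|\E_0[F\,\mathcal VH]|\le2\|(1-Q)BQ\|_\HS\,(\E_0H^2)^{1/2}.
\end{equation}

We claim that $\|(1-Q)BQ\|_\HS\le C$. Since $\sum x_j=\Tr H_1$ has variance at most $1$, \eqref{var} gives $\|(1-Q)fQ\|_\HS\le\|f'\|_\infty$ for functions $f$ of $x$. By \eqref{ladder}, $\|\partial_xQ\|\le CN$, and $(1-Q)\partial_xQ$ has rank one. The claim follows from
\[
(1-Q)\varphi\partial_xQ=(1-Q)\varphi Q\cdot Q\partial_xQ+(1-Q)\varphi\cdot(1-Q)\partial_xQ .
\]

We treat the independent variable $S-\sum|z_j|^2$ as a parameter in \eqref{ibp}. Then
\[
U:=\mathcal VS=\frac2N\sum_jx_j\varphi(x_j).
\]
By the description of the $x$-marginal above and the semicircle law, $\E_0U\ge2c$ for some $c>0$. Moreover, $\Var_0U=\O(N^{-2})$ and $\mathcal VU$ is bounded. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ below $c/2$ and to $1$ above $c$. Put $\chi_N=\vartheta(U)$, so that $\E_0\chi_N\to1$.

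For real $f\in C_c^\infty(\R)$, take $H=f(S-N)\vartheta(U)/U$. Then $\mathcal VH=f'(S-N)\chi_N+\O(|f(S-N)|)$. Since $g$ is bounded, \eqref{ibp} yields
\[
\Big|\int u_{F\chi_N}f'\,dt\Big|\le C\|f\|_{L^2(\R)} .
\]
Thus $\|u_{F\chi_N}'\|_{L^2}\le C$, which implies equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
Let $F=F_N\in\mathcal F$ be any sequence, and put
\[
v_N:=u_{F\chi_N}-(\E_0F)\,g(N+\cdot),\qquad v_N^*:=g(N+\cdot)-u_{\chi_N}\ge0 .
\]
By Lemma \ref{lem:equi} and \eqref{gbound}, both sequences are equicontinuous. They are bounded by $C_\sigma e^{-\sigma|t|}$ for every $\sigma>0$. Their Laplace transforms at a fixed real $s$ are
\[
M(s)\big(\E_s[F\chi_N]-\E_0F\big)\qquad\text{and}\qquad M(s)\,\E_s[1-\chi_N].
\]
The second is at most $(M(2s)\E_0[1-\chi_N])^{1/2}$, which tends to $0$. By Lemma \ref{lem:ancillary}, the first then tends to $0$ as well.

The Arzel\`a--Ascoli theorem and the uniqueness of Laplace transforms show that $v_N$ and $v_N^*$ tend to $0$ locally uniformly. By the exponential bound, $\sup_te^{A|t|}(|v_N|+v_N^*)(t)\to0$. Therefore
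\[
|\E_\mu F-\E_0F|\le\int(|v_N|+v_N^*)(r-N)\,\mu(dr)\le A\sup_te^{A|t|}(|v_N|+v_N^*)(t)\to0 .
\]
Since the sequence $F_N$ was arbitrary, this is convergence in total variation.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:TV}(b)]
Let $\tau=0$, and let $f\ge0$ be smooth, nonzero and supported in the given disc. We use the central limit theorem of Rider and Vir\'ag \cite{RV}. Under $P_{N,0}$, the centered statistics $\sum f(z_j)$ and $\sum|z_j|^2$ converge jointly to a Gaussian pair $(\xi_1,\xi_2)$, with
\[
\Cov(\xi_1,\xi_2)=\frac1{4\pi}\int\nabla f\cdot\nabla|z|^2=-\frac1\pi\int f\ne0 .
\]
By \eqref{schur}, the fixed trace eigenvalue law has density $g_T(N-\sum|z_j|^2)/g(N)$ with respect to the Gaussian one. By the local limit theorem for the gamma distribution, this density is asymptotically $\sqrt2e^{-\xi_2^2}$. Under the fixed trace ensemble, $\sum f(z_j)$ with the same centering thus has a Gaussian limit of strictly smaller variance. The two laws cannot be close in total variation.
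\end{proof}

\end{document}
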